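# A short proof of the classification of almost primitively generated connected Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Wang and Wang described the connected Hopf algebras of dimension $p^{n+1}$ with abelian primitive space of dimension $n$ as orbits in a cohomological set. They listed these algebras for $n=2$ and $p>2$. We prove both results from textbook facts. The main simplification is a normal form, valid for all $n$ and all odd $p$, which replaces the cohomological data by a bivector and two vectors satisfying three explicit equations.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Let $\mathscr X(n)$ be the class of connected Hopf algebras of dimension $p^{n+1}$ whose primitive space is abelian of dimension $n$.

**Known results.** X. Wang [W2] parametrized the isomorphism classes in $\mathscr X(n)$ by orbit sets $\mathcal H^2(T)/\operatorname{Aut}(T)$, using cleft extensions, abelian matched pairs and the Diamond Lemma. Building on this, Nguyen, L. Wang and X. Wang [NWW2] proved:

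1. a correspondence between $\mathscr X(n)$, "primitive deformations" and these orbit sets, with a simpler orbit set for "permissible" types (their Theorem 3.10);
2. the explicit classification of $\mathscr X(2)$ for $p>2$ (their Tables 3, 5 and 9).

Their proof treats permissible and nonpermissible types by separate constructions and leaves several cases to the reader. I know of no later simplification. Result 2 was the last open case for connected Hopf algebras of dimension $p^3$ with $p$ odd. The other cases are the subject of [NWW1] and are neither used nor reproved here.

**What is new.** We prove results 1 and 2 in full, as Theorems A and C, without using any result of these papers. There are two simplifications.

* Extension theory is not needed. One leading-coefficient computation and a dimension count give the presentation and all isomorphisms.
* For odd $p$ we choose representative cocycles that are compatible with all isomorphisms, and then solve the remaining equations in closed form. This is Theorem B, which to my knowledge is new. It treats all types at once and reduces Theorem C to two-dimensional linear algebra.

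**Credit.** The data $(\chi,\Theta)$, the operator $\Phi$, the auxiliary bialgebra $R$, a form of Lemma 1, and identity (7) appear in [W2]. Lemma 2 is classical; see also [W1]. Identity (8) is Hochschild's [Ho]. All of these are proved below. Antisymmetric representative cocycles also appear in the work of Brown and Zhang on Hopf Ore extensions of $k[X]$ [BZ]. Xiong [X] gives an analogue of Theorem A for index-two extensions of pointed Hopf algebras.

## 2. Statements

Write $\delta u=\Delta u-u\otimes1-1\otimes u$. A superscript $+$ denotes the kernel of the counit.

Let $\mathfrak h$ be an abelian restricted Lie algebra of dimension $n$. Its $p$-map $F$ is additive and satisfies $F(\alpha x)=\alpha^pFx$. Put
$$A=u(\mathfrak h)=S(\mathfrak h)/(x^p-Fx: x\in\mathfrak h).$$
A *cocycle* is an element $\chi\in A^+\otimes A^+$ with $(\delta\otimes1)\chi=(1\otimes\delta)\chi$. A *coboundary* is an element $\delta s$ with $s\in A^+$.

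A *type* is a triple $T=(\mathfrak h,D,\lambda)$, with $D\in\operatorname{End}_k\mathfrak h$ and $\lambda\in k$, such that
$$DF=0,\qquad D^p=\lambda D.$$
An *isomorphism* $T\to T'$ is a pair $(\gamma,\phi)$, where $\gamma\in k^\times$ and $\phi:\mathfrak h\to\mathfrak h'$ is an isomorphism of restricted Lie algebras, such that
$$D'\phi=\gamma\phi D,\qquad \lambda'=\gamma^{p-1}\lambda.$$
We also write $\phi$ for the induced maps on $A$ and $A\otimes A$. In the notation of [NWW2], $D=\rho_z$, $z^{[p]}=\lambda z$ and $\delta=-\partial^1$.

Since $DF=0$, the map $D$ extends to a derivation of $A$. It acts on $A\otimes A$ as $D\otimes1+1\otimes D$, and $\Delta D=D\Delta$, as one checks on $\mathfrak h$. On the commutative algebras $A$ and $A\otimes A$ define the additive map
$$\Phi u=u^p+D^{p-1}u-\lambda u.$$

A *datum* for $T$ consists of a cocycle $\chi$ that is not a coboundary and an element $\Theta\in A^+$, such that
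$$\delta\Theta=-\Phi\chi,\qquad D\Theta=0. \tag{1}$$
Let $H(T,\chi,\Theta)$ be generated by $A$ and an element $z$, with
$$[z,a]=Da\quad(a\in A),\qquad z^p-\lambda z+\Theta=0,\qquad \delta z=\chi. \tag{2}$$

**Theorem A** (all $p$ and $n$).

(a) *For every datum, $H(T,\chi,\Theta)$ belongs to $\mathscr X(n)$ and has primitive space $\mathfrak h$.*

(b) *Every member of $\mathscr X(n)$ has this form.*

(c) *$H(T,\chi,\Theta)\cong H(T',\chi',\Theta')$ if and only if there are an isomorphism $(\gamma,\phi):T\to T'$ and $s\in A^+$ with*
$$\chi'=\gamma\,\phi(\chi-\delta s),\qquad \Theta'=\gamma^p\phi(\Theta+\Phi s).$$

(d) *Let $\mathcal H^2(T)$ be the set of data modulo $(\chi,\Theta)\sim(\chi-\delta s,\Theta+\Phi s)$. Let $\mathscr A^+(T)$ be the set of cohomology classes $[\chi]$ that occur in data. The isomorphism classes of type $T$ correspond bijectively to $\mathcal H^2(T)/\operatorname{Aut}(T)$. If $T$ is permissible, meaning that $\Phi\mathfrak h=\ker(D|_{\mathfrak h})$, they also correspond bijectively to $\mathscr A^+(T)/\operatorname{Aut}(T)$.*

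Now let $p$ be odd. Regard $\Lambda^2\mathfrak h$ as a subspace of $\mathfrak h\otimes\mathfrak h$ through $x\wedge y=\frac12(x\otimes y-y\otimes x)$. Put
$$W(X,Y)=\frac{(X+Y)^p-X^p-Y^p}{p}\in\mathbb Z[X,Y],$$
and for $v\in\mathfrak h$ put
$$\omega(v)=W(v\otimes1,1\otimes v),\qquad Q(v)=-D^{p-2}(v^{p-1}Dv).$$

**Theorem B** ($p$ odd, all $n$). *Up to isomorphism, the members of $\mathscr X(n)$ are exactly the Hopf algebras (2) with*
$$\chi=B+\omega(v),\qquad \Theta=Q(v)+t,$$
*where $T$ is a type, $B\in\Lambda^2\mathfrak h$, $v,t\in\mathfrak h$, $(B,v)\ne(0,0)$, and*
$$\Phi B=0,\qquad Fv=\lambda^{1/p}v,\qquad Dt+FDv=0. \tag{3}$$
*Two of them are isomorphic if and only if some isomorphism $(\gamma,\phi):T\to T'$ satisfies*
$$B'=\gamma\,\phi B,\qquad v'=\gamma^{1/p}\phi v,\qquad t'\in\gamma^p\phi(t+\Phi\mathfrak h). \tag{4}$$

For $n=2$, take a basis $x,y$ of $\mathfrak h$ and write $B=b\,x\wedge y$. Let $\mu_m$ be the group of $m$-th roots of unity in $k$.

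**Theorem C** ($p$ odd). *The table below lists each isomorphism class in $\mathscr X(2)$ exactly once. An entry $(b,v,t)$ denotes the Hopf algebra (2) with*
$$\chi=b\,x\wedge y+\omega(v),\qquad \Theta=v(Dv)^{p-1}+t.$$
*The indices $i,j$ range over $\{0,1\}$. A subscript $m$ means that $\xi$ ranges over $k/\mu_m$. The parameter $\zeta$ ranges over $\mathbb F_p\setminus\{-1\}$, with nonzero $\zeta$ identified with $\zeta^{-1}$.*

| Type | $\lambda$ | $(Fx,Fy)$ | $(Dx,Dy)$ | $(b,v,t)$ |
|---|---|---|---|---|
| T1 | 0 | $(0,0)$ | $(0,0)$ | $(1,0,ix)$, $(j,x,ix)$, $(j,x,y)$ |
| T2 | 0 | $(0,0)$ | $(y,0)$ | $(1,0,iy)$, $(0,x,iy)$, $(0,y,iy)$, $(1,x,\xi y)_2$, $(1,y,\xi y)_1$ |
| T4 | 0 | $(x,0)$ | $(0,0)$ | $(1,0,iy)$, $(0,y,iy)$, $(1,y,\xi y)_{(p-1)/2}$ |
| T5 | 0 | $(x,0)$ | $(0,x)$ | $(1,0,0)$, $(\xi,y,-y)_{(p^2-1)/2}$ |
| T9 | 0 | $(y,0)$ | $(0,0)$ | $(1,0,ix)$, $(0,y,ix)$, $(1,y,\xi x)_{p^2-p-1}$ |
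| T10 | 0 | $(y,0)$ | $(y,0)$ | $(1,0,0)$, $(\xi,y,0)_{p^2-p+1}$ |
| T($\zeta$) | 1 | $(0,0)$ | $(x,\zeta y)$ | $(1,0,0)$ |
| T12 | 1 | $(y,0)$ | $(x,0)$ | $(1,0,0)$ |
| T6 | 1 | $(x,0)$ | $(0,0)$ | $(0,x,0)$ |
| T7 | 1 | $(x,0)$ | $(0,y)$ | $(1,0,0)$, $(i,x,0)$ |
| T8 | 1 | $(x,0)$ | $(0,x+y)$ | $(\xi,0,0)_{(p-1)/2}$ with $\xi\ne0$; $(\xi,x,0)_1$ |
| T14 | 1 | $(x,y)$ | $(0,0)$ | $(1,0,0)$, $(i,x,0)$ |

There are thus $32+(p+1)/2$ individual classes and eight one-parameter families. The labels are those of [NWW2].

## 3. Proof of Theorem A

We use the following textbook facts.

**(S1)** If $x_1,\dots,x_n$ is a basis of $\mathfrak h$, the monomials in the $x_i$ with all exponents less than $p$ form a basis of $A$. The Hopf algebra $A$ is connected, with primitive space $\mathfrak h$. This is the restricted PBW theorem [J, V.7] together with the binomial formula.

**(S2)** The coradical filtration of a connected coalgebra $C$ satisfies $\delta(C_m^+)\subseteq C_{m-1}^+\otimes C_{m-1}^+$. A coalgebra map out of $C$ is injective if it is injective on primitive elements. The zeroth term of any exhaustive coalgebra filtration contains the coradical. A connected bialgebra is a Hopf algebra. See [Mo, §§5.2–5.3].

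**(S3)** In characteristic $p$ we have $\operatorname{ad}(u^p)=(\operatorname{ad}u)^p$. If $a$ lies in a commutative subalgebra stable under $\operatorname{ad}u$, Jacobson's formula [J, V.7] reads
$$(u+a)^p=u^p+a^p+(\operatorname{ad}u)^{p-1}a.$$

Let $D\in\operatorname{End}_k\mathfrak h$ satisfy $DF=0$, and let $\chi$ be a cocycle. Form the Ore extension
$$R=A[z;D]=\bigoplus_{i\ge0}Az^i,\qquad za-az=Da.$$
Put $Z=z\otimes1+1\otimes z$. Since $A\otimes A$ is commutative, $[Z+\chi,\Delta a]=\Delta Da$ for $a\in A$. Hence $\Delta z=Z+\chi$ and $\varepsilon(z)=0$ make $R$ a bialgebra; coassociativity on $z$ is the cocycle condition.

The subspaces $R_m=\bigoplus_{i\le m}Az^i$ form a coalgebra filtration starting with $A$, so they are connected subcoalgebras. By (S3),
$$\delta(z^p)=\chi^p+D^{p-1}\chi\in A\otimes A. \tag{5}$$

**Lemma 1.** *If $u\in R_{p-1}$ and $\delta u\in A\otimes A$, then $u\in A+kz$. If $\chi$ is not a coboundary, the primitive space of $R_{p-1}$ is $\mathfrak h$.*

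*Proof.* Suppose $u$ has leading term $az^m$, with $a\ne0$ and $1\le m<p$. The elements $z^i\otimes z^j$ form a basis of $R\otimes R$ over $A\otimes A$. The part of $\delta u$ of total degree $m$ is
$$\Delta(a)Z^m-az^m\otimes1-1\otimes az^m,$$
and it must vanish. The coefficient of $z^m\otimes1$ gives $\Delta a=a\otimes1$, so $a\in k$. If $m\ge2$, the coefficient of $z^{m-1}\otimes z$ is $ma\ne0$. Thus $m=1$.

A primitive element therefore has the form $\gamma z+s$ with $s\in A^+$ and $\gamma\chi=-\delta s$. If $\chi$ is not a coboundary, then $\gamma=0$ and $s\in\mathfrak h$. ∎

**Proof of (a).** Put $w=z^p-\lambda z+\Theta\in R$. It commutes with $\mathfrak h$ because $D^p=\lambda D$, and with $z$ because $D\Theta=0$. It is primitive by (1) and (5). So $R/wR=H(T,\chi,\Theta)$ is a bialgebra. As $w$ is monic of degree $p$, the coalgebra map $R_{p-1}\to R/wR$ is bijective. Now apply Lemma 1 and (S2).

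**Proof of (b).** Let $H\in\mathscr X(n)$ have primitive space $\mathfrak h$. By (S1) and (S2), $A=u(\mathfrak h)$ embeds in $H$. Call $z\in H^+\setminus A$ a *generator* if $\delta z\in A^+\otimes A^+$. Generators exist by (S2): take $z\in H_m^+\setminus A$ with $m$ least possible.

Fix any generator $z$. Then $\chi=\delta z$ is a cocycle. It is not a coboundary $\delta s$, since $z-s$ would then be a primitive element outside $A$.

For $x\in\mathfrak h$, the element $\Delta x$ commutes with $\chi$, so $[z,x]$ is primitive. Thus $D=\operatorname{ad}z$ preserves $\mathfrak h$ and $A$. A derivation of $A$ kills $p$-th powers, so $DF=0$.

We obtain a bialgebra map $R\to H$. Its restriction to $R_{p-1}$ is injective by Lemma 1 and (S2), and hence bijective by dimension. By (5) and Lemma 1, we therefore have
$$z^p-\lambda z+\Theta=0\quad\text{in }H$$
for some $\lambda\in k$ and $\Theta\in A^+$. Taking commutators with $\mathfrak h$ and with $z$ gives $D^p=\lambda D$ and $D\Theta=0$. Applying $\delta$ gives $\delta\Theta=-\Phi\chi$. So every generator yields a type, a datum and a presentation (2) of $H$.

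**Proof of (c).** By Lemma 1, the generators of $H=H(T,\chi,\Theta)$ are exactly the elements $\tilde z=\gamma(z-s)$ with $\gamma\in k^\times$ and $s\in A^+$. We have $\operatorname{ad}\tilde z=\gamma D$ on $A$ and $\delta\tilde z=\gamma(\chi-\delta s)$. By (S3),
$$\tilde z^p-\gamma^{p-1}\lambda\tilde z+\gamma^p(\Theta+\Phi s)=0.$$
An isomorphism $H\to H'$ restricts to an isomorphism $\phi:\mathfrak h\to\mathfrak h'$ and takes some generator $\tilde z$ to $z'$. This gives the stated equations. Conversely, if they hold, then $\phi$ and $\tilde z\mapsto z'$ identify the two presentations.

**Proof of (d).** The group $\operatorname{Aut}(T)$ acts on data by $(\chi,\Theta)\mapsto(\gamma\phi\chi,\gamma^p\phi\Theta)$. The action respects $\sim$, because $\Phi(\gamma\phi s)=\gamma^p\phi\Phi s$. The first bijection now restates (a)–(c).

The map $\mathcal H^2(T)\to\mathscr A^+(T)$ given by $(\chi,\Theta)\mapsto[\chi]$ is equivariant and onto. Two elements of one fibre have representatives with the same $\chi$, and then $\Theta'-\Theta\in\ker(D|_{\mathfrak h})$ by (1). If $T$ is permissible, this difference is $\Phi s$ for some $s\in\mathfrak h$. Since $\delta s=0$, the two data are equivalent. ∎

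In [NWW2], a *primitive deformation* is a Hopf algebra with a presentation (2) that lies in $\mathscr X(n)$ and has primitive space $\mathfrak h$. In such an algebra $z$ is a generator. By (a) and the proof of (b), the primitive deformations are exactly the algebras attached to data. So Theorem A contains all of [NWW2, Theorem 3.10].

## 4. Proof of Theorem B

From now on $p$ is odd.

**Lemma 2.** *The elements $B+\omega(v)$, with $B\in\Lambda^2\mathfrak h$ and $v\in\mathfrak h$, are cocycles. Each cohomology class is represented by exactly one pair $(B,v)$. The class of $\omega(v)$ is additive in $v$.*

*Proof.* Elements of $\mathfrak h\otimes\mathfrak h$ are clearly cocycles. The cocycle condition for $\omega(v)$ and the formulas
$$\omega(\alpha v)=\alpha^p\omega(v),\qquad \omega(u+v)-\omega(u)-\omega(v)=\delta W(u,v) \tag{6}$$
come from polynomial identities for $W$ over $\mathbb Z$, which are immediate after multiplication by $p$.

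By (6), it remains to show that the classes of $x_i\wedge x_j$ for $i<j$, together with those of the $\omega(x_i)$, form a basis of cocycles modulo coboundaries.

They are independent. Coboundaries and the $\omega(x_i)$ are symmetric tensors, so a relation cannot involve the $x_i\wedge x_j$. The basis tensor $x_i\otimes x_i^{p-1}$ occurs in $\omega(x_i)$, but it occurs in no other $\omega(x_j)$ and in the coboundary of no basis monomial.

To count dimensions, note that (S1) gives $A^*\cong(k[\tau]/(\tau^p))^{\otimes n}$ as algebras. By the normalized bar resolution, cocycles modulo coboundaries form $\operatorname{Ext}^2_{A^*}(k,k)$. Over $k[\tau]/(\tau^p)$, the periodic resolution with maps $\tau$ and $\tau^{p-1}$ shows that each $\operatorname{Ext}^i(k,k)$ has dimension one. The Künneth formula gives $\dim\operatorname{Ext}^2_{A^*}(k,k)=\binom n2+n$, as required. ∎

**Lemma 3.** *For $v\in\mathfrak h$,*
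$$D\omega(v)=\delta(v^{p-1}Dv), \tag{7}$$
$$DQ(v)=(Dv)^p-v^{p-1}D^pv. \tag{8}$$

*Proof.* Formula (7) is the chain rule, since $\partial W/\partial X=(X+Y)^{p-1}-X^{p-1}$ and symmetrically for $Y$.

For (8), work first in the free differential ring $\mathbb Z[v,Dv,D^2v,\dots]$. Leibniz's rule gives
$$p\,D^{p-1}(v^{p-1}Dv)=D^p(v^p)=\sum_{i_1+\dots+i_p=p}\frac{p!}{i_1!\cdots i_p!}\,D^{i_1}v\cdots D^{i_p}v.$$
The tuples with an entry equal to $p$ contribute $p\,v^{p-1}D^pv$. The tuple $(1,\dots,1)$ contributes $p!\,(Dv)^p$. Every other tuple has coefficient divisible by $p$ and has $p$ distinct cyclic shifts, so these tuples contribute a multiple of $p^2$. Divide by $p$, reduce modulo $p$, and use $(p-1)!\equiv-1$. ∎

**Proof of Theorem B.** By Theorem A and Lemma 2, we need only consider $\chi=B+\omega(v)$ with $(B,v)\ne(0,0)$. We solve (1) for $\Theta$.

The map $\Phi$ preserves $\Lambda^2\mathfrak h$, and $\omega(v)^p=\omega(Fv)$. By (7),
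$$\Phi\chi=\Phi B+\omega(Fv)-\omega(\lambda^{1/p}v)-\delta Q(v).$$
By Lemma 2, this is a coboundary exactly when $\Phi B=0$ and $Fv=\lambda^{1/p}v$. In that case it equals $-\delta Q(v)$. The solutions of $\delta\Theta=-\Phi\chi$ are then $\Theta=Q(v)+t$ with $t\in\mathfrak h$.

Moreover $\lambda^{1/p}Dv=DFv=0$, so $D^pv=\lambda Dv=0$. By (8), $D\Theta=FDv+Dt$. This gives exactly the conditions (3).

For isomorphisms, apply Theorem A(c). The cocycle
$$\gamma\phi\chi=\gamma\phi B+\omega(\gamma^{1/p}\phi v)$$
is already in normal form. By Lemma 2, the equation for $\chi'$ holds exactly when $B'=\gamma\phi B$, $v'=\gamma^{1/p}\phi v$ and $s\in\mathfrak h$. The expression $Q$ has degree $p-1$ in $D$ and degree $p$ in $v$, so $Q'(v')=\gamma^p\phi Q(v)$. The equation for $\Theta'$ therefore becomes $t'=\gamma^p\phi(t+\Phi s)$. ∎

## 5. Proof of Theorem C

We need one more standard fact [Mu, §14].

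**(S4)** A finite-dimensional $k$-space with a $p$-semilinear map $F$ is the direct sum of two $F$-stable subspaces: one on which $F$ is nilpotent, and one with a basis of $F$-fixed vectors. Consequently $F-1$ is onto.

In dimension two, (S4) gives four forms of $F$. The equation $\phi F=F\phi$ gives their automorphisms. Here and below $\alpha\in k^\times$, $\beta\in k$ and $\nu\in\mathbb F_p^\times$.

| $(Fx,Fy)$ | Automorphisms |
|---|---|
| $(0,0)$ | $\mathrm{GL}_2(k)$ |
| $(y,0)$ | $x\mapsto\alpha x+\beta y,\ y\mapsto\alpha^py$ |
| $(x,0)$ | $\operatorname{diag}(\nu,\alpha)$ |
| $(x,y)$ | $\mathrm{GL}_2(\mathbb F_p)$ |

Under (4), $b$ is multiplied by $\gamma\det\phi$. Since $D$ acts on $\Lambda^2\mathfrak h$ by its trace, the equation $\Phi B=0$ reads
$$b^p\,Fx\wedge Fy+\big((\operatorname{tr}D)^{p-1}-\lambda\big)\,b\,x\wedge y=0. \tag{9}$$
After rescaling $z$, we may assume $\lambda\in\{0,1\}$.

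### 5.1. The case $\lambda=1$

Here $\gamma\in\mathbb F_p^\times$, and $D$ is diagonalizable with eigenvalues in $\mathbb F_p$. By (3), $v=Fv$. Hence $Dv=0$, $Q(v)=0$ and $Dt=0$.

On the $F$-stable space $\ker(D|_{\mathfrak h})$, the map $\Phi=F-1$ is onto by (S4). So we may take $t=0$, and the condition on $t$ in (4) is then automatic. If $F$ is not bijective, (9) says that $b=0$ or $\operatorname{tr}D\ne0$.

**$F$ nilpotent.** Then $v=0$, so $b\ne0$ and $\operatorname{tr}D\ne0$. Scale a nonzero eigenvalue of $D$ to $1$.

If $F=0$, we get $D=\operatorname{diag}(1,\zeta)$ with $\zeta\ne-1$. The only ambiguity is the choice of eigenvalue, which exchanges $\zeta$ and $\zeta^{-1}$. This is T($\zeta$).

If $F\ne0$, then $D$ kills $F\mathfrak h=\ker F$. Choose $x\ne0$ with $Dx=x$, and put $y=Fx$. This is T12.

In both cases an automorphism $\operatorname{diag}(\alpha,\alpha^p)$ makes $b=1$.

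**$(Fx,Fy)=(x,0)$.** Then $v\in\mathbb F_px$, $Dx=0$ and $Dy=ax+dy$ with $d\in\mathbb F_p$.

If $d=0$, then $D=0$, since $D$ is diagonalizable. So $b=0$, and we scale $v$ to $x$. This is T6.

Otherwise scale $d$ to $1$, after which $\gamma=1$. Rescale $y$ so that $a=0$ (T7) or $a=1$ (T8); whether $a$ vanishes is invariant. The map $\operatorname{diag}(\nu,\alpha)$ sends $(b,v)$ to $(\nu\alpha b,\nu v)$.

* In T7, $\alpha$ is arbitrary. The orbits are those of $(1,0)$, $(0,x)$ and $(1,x)$.
* In T8, we need $\alpha=\nu$. If $v=0$, then $b\ne0$ is determined up to $\nu^2\in\mu_{(p-1)/2}$. Otherwise we make $v=x$, after which $\nu=1$ and $b\in k$ is an invariant.

**$(Fx,Fy)=(x,y)$.** Then $D=0$, $b\in\mathbb F_p$ and $v\in\mathbb F_px+\mathbb F_py$. Use $\mathrm{GL}_2(\mathbb F_p)$ to make $v\in\{0,x\}$, and rescale $y$ to make $b\in\{0,1\}$. This gives the three classes of T14, distinguished by the vanishing of $b$ and $v$.

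### 5.2. The case $\lambda=0$

Here $D$ is nilpotent on $\mathfrak h$, so $D^2=0$ on $\mathfrak h$. Hence $\Phi=F$ on $\mathfrak h$, and
$$Q(v)=-(p-1)!\,v(Dv)^{p-1}=v(Dv)^{p-1}.$$
If $F$ were bijective, (3) and (9) would force $v=0$ and $b=0$. So $F$ has one of the other three forms, and (9) holds for every $b$. The remaining conditions are
$$Fv=0,\qquad Dt=-FDv,\qquad\text{with } t\text{ taken modulo }F\mathfrak h. \tag{10}$$
Since $D$ is nilpotent and kills $F\mathfrak h$, each form of $F$ admits, up to isomorphism, the zero map and one nonzero $D$. These are the six types with $\lambda=0$ in Theorem C.

**Type T1.** The triple $(B,v,t)$ is subject only to $(B,v)\ne(0,0)$, and every change of basis is allowed.

* If $v=0$, make $t\in\{0,x\}$ and rescale $y$ to get $b=1$.
* If $v\ne0$ and $t=ev$, then $\gamma$ multiplies $e$ by $\gamma^{p-1/p}$, so make $e\in\{0,1\}$. Take $x=v$ and rescale $y$ to get $b\in\{0,1\}$.
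* If $v,t$ are independent, take them as the basis. Then $\gamma$ multiplies $b$ by $\gamma^{1-p-1/p}$, so make $b\in\{0,1\}$.

The resulting eight classes are distinguished by the vanishing of $B$, $v$, $t$ and $v\wedge t$.

**The other five types.** Solving $D\phi=\gamma\phi D$ shows that every automorphism is diagonal, up to a shear $x\mapsto x+\beta y$, $y\mapsto y$ with $\gamma=1$ in T2, T9 and T10.

The shears fix $b$ and act trivially on the solutions of (10), except in T2 when $v\notin ky$. There each shear orbit contains exactly one solution with $v\in kx$, and the diagonal automorphisms preserve this condition. It therefore suffices to consider diagonal automorphisms.

The next table gives the solutions of (10) in terms of scalars $c,e$. It also gives the diagonal automorphisms and the factors by which (4) multiplies $b,c,e$. The scalar $\gamma$ is free unless specified. In the first row $c\ne0$.

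| Type | $v$ | $t$ | $\phi$ | on $b$ | on $c$ | on $e$ |
|---|---|---|---|---|---|---|
| T2 | $c^{1/p}x$ | $ey$ | $\operatorname{diag}(\alpha,\alpha/\gamma)$ | $\alpha^2$ | $\gamma\alpha^p$ | $\gamma^{p-1}\alpha$ |
| T2 | $c^{1/p}y$ | $ey$ | $\operatorname{diag}(\alpha,\alpha/\gamma)$ | $\alpha^2$ | $\gamma^{1-p}\alpha^p$ | $\gamma^{p-1}\alpha$ |
| T4 | $c^{1/p}y$ | $ey$ | $\operatorname{diag}(\nu,\alpha)$ | $\nu\gamma\alpha$ | $\gamma\alpha^p$ | $\gamma^p\alpha$ |
| T9 | $c^{1/p}y$ | $ex$ | $\operatorname{diag}(\alpha,\alpha^p)$ | $\gamma\alpha^{p+1}$ | $\gamma\alpha^{p^2}$ | $\gamma^p\alpha$ |
| T5 | $c^{1/p}y$ | $-cy$ | $\operatorname{diag}(\nu,\alpha)$, $\gamma=\alpha/\nu$ | $\alpha^2$ | $\alpha^{p+1}/\nu$ | |
| T10 | $c^{1/p}y$ | $0$ | $\operatorname{diag}(\alpha,\alpha^p)$, $\gamma=\alpha^{1-p}$ | $\alpha^2$ | $\alpha^{p^2-p+1}$ | |

The vanishing of each coordinate is invariant. In each of the first four rows, any two of the three factors have linearly independent exponent vectors in $(\gamma,\alpha)$ over $\mathbb Q$. Since $k^\times$ is divisible, any two nonzero coordinates can be scaled to $1$ simultaneously. If $bc=0$, this gives the individual classes in Theorem C.

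If $bc\ne0$, make $b=c=1$. The automorphisms preserving this normalization act on $e$ as follows.

* **T2, $v=x$.** We have $\gamma=\alpha=\pm1$, and the factor is $\pm1$.
* **T2, $v=y$.** We have $\gamma^{p-1}=\alpha=\pm1$, and the factor is $1$.
* **T4.** We have $\gamma=\alpha^{-p}$ and $\alpha^{p-1}=\nu$. The factor $\alpha^{1-p^2}=\nu^{-2}$ runs through $\mu_{(p-1)/2}$.
* **T9.** We have $\gamma=\alpha^{-p-1}$ and $\alpha^{p^2-p-1}=1$. The factor $\alpha^{-2p}$ runs through $\mu_{p^2-p-1}$, since $2p$ is prime to $p^2-p-1$.

In the last two rows, if $c=0$ we scale $b$ to $1$. Otherwise we scale $c$ to $1$, and the remaining automorphisms multiply $b$ by $\alpha^2$.

* **T5.** The condition is $\alpha^{p+1}\in\mathbb F_p^\times$, that is, $\alpha\in\mu_{p^2-1}$. So $\alpha^2$ runs through $\mu_{(p^2-1)/2}$.
* **T10.** The condition is $\alpha\in\mu_{p^2-p+1}$. This group has odd order, so $\alpha^2$ runs through all of it.

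This proves Theorem C. ∎

### 5.3. Agreement with the original tables

The presentations in [NWW2] use $x\otimes y$ in place of $x\wedge y$. Replacing $z$ by $z+\frac b2xy$ makes this change and subtracts $\frac12\Phi(bxy)$ from $\Theta$.

For $\lambda=0$ the correction vanishes, because $(xy)^p=0$ and $D^2(xy)=0$. For $\lambda=1$ and diagonal $D$, it vanishes by the same computation as (9). In the remaining type, T8, we have $\Phi(bxy)=bx^2$, so $\Theta$ becomes $-\frac b2x^2$. We thus recover exactly the pairs $(\Theta,\chi)$ and the parameter sets of Tables 3 and 5 of [NWW2].
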